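\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}

\title{The Sharp Local Monotonicity Threshold for Propagation of Chaos in
Spatially Structured Neuronal Networks with Delay and Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spatially structured neuronal networks with jump diffusion noise and
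path dependent coefficients that are only locally monotone, respectively locally
Lipschitz, with constant $\ell(R)$ on the ball of radius $R$ in the supremum norm.
For square integrable initial data, well-posedness of the McKean-Vlasov equation
and propagation of chaos hold for all such networks if and only if
$\int^\infty \de R/(R\,\ell(R))=\infty$. We also find the thresholds for exponential
and Gaussian tails. The convergence is pathwise and has an explicit rate, which is
$N^{-1/2}$ under an exponential moment condition. Lower bounds show that the rate
does deteriorate near the threshold.
\end{abstract}

\section{Introduction and main results}

Our aim is to determine how far the global monotonicity and Lipschitz assumptions in
the mean field theory of Mehri, Scheutzow, Stannat and Zangeneh \cite{MSSZ} can be
localized, and how localization affects the speed of convergence. The question arises
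in conductance-based models, where currents are products of conductances and voltages
and so are not globally Lipschitz. We also allow all coefficients to depend on the past
through the supremum norm. For randomly placed neurons we need no regularity in space.

Fix $T,\tau>0$. Let $\mathbb D$ be the space of c\`adl\`ag paths $[-\tau,T]\to\R^d$,
with the $\sigma$-field generated by the evaluations, and put
\[
\|x\|_t:=\sup_{-\tau\le s\le t}|x_s|,\qquad \rho_t(x):=1+\|x\|_t .
\]
We consider the network of $N$ neurons
\begin{equation}\label{net}
\begin{split}
\de X^i_t&=f(t,r_i,X^i)\,\de t+g(t,r_i,X^i)\,\de M^i_t
+\sum_{j=1}^Nw_j\,\theta(t,r_i,r_j,X^i,X^j)\,\de t\\
&\quad+\sum_{j=1}^Nw_j\,\beta(t,r_i,r_j,X^i,X^j)\,\de Z^i_t,
\qquad X^i=z^i\ \text{ on }[-\tau,0].
\end{split}
\end{equation}
The positions $r_1,\dots,r_N$ are independent random variables, possibly constant, in a
Borel set $\Gamma\subset\R^k$. The weights $w_j\ge0$ are deterministic and normalized so
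that $\sum_jw_j\le1$. Positions and weights may depend on $N$.

A \emph{noise} is a pair $M=(W,\tilde N)$, where $W$ is a Brownian motion in $\R^m$ and
$\tilde N$ is an independent compensated Poisson measure with intensity
$\de t\otimes\nu$, $\nu$ being $\sigma$-finite on a standard Borel space. For
$g=(g_1,g_2)$ in the Hilbert space $\R^{d\times m}\oplus L^2(\nu;\R^d)$ we write
$g\,\de M=g_1\de W+\int g_2(\xi)\tilde N(\de t,\de\xi)$, and $|g|$ is the Hilbert norm.
Let $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfy the usual conditions and carry two
independent $(\mathcal F_t)$-noises $M$ and $Z$, together with a jointly measurable
family $(z^r)_{r\in\Gamma}$ of $\mathcal F_0$-measurable c\`adl\`ag initial paths. The
network is defined on the product $\Gamma^N\times\Omega^N$, and $(z^i,M^i,Z^i)$ is
$(z^{r_i},M,Z)$ evaluated on the $i$-th copy of $\Omega$. All coefficients are jointly
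measurable, and at time $t$ they depend on their path arguments only through the
restrictions to $[-\tau,t)$. We abbreviate $\Theta=(\theta,\beta)$.

Mean field equations cannot be localized by stopping in the usual way, because the law of
the unstopped process remains in the coefficients; see \cite{BFT,MSSZ} for the history of
this point in neuroscience. Scheutzow \cite{S87} showed that local Lipschitz continuity
does not imply uniqueness. Positive results with state dependent local constants assume
that these constants grow at most logarithmically \cite{LMSWY}, or that they are
exponentially integrable along the solution \cite{BCC,E,GHM,HHL,LGGY}. Under the latter
assumption Bolley, Ca\~nizo and Carrillo \cite{BCC} bound the mean square error by
$N^{-e^{-Ct}}$, and by $N^{-1+\varepsilon}$ under a stronger moment condition. Other
criteria rely on additional structure, such as integrated monotonicity \cite{HSS,HHL},
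a monotonicity constant that depends only on the laws \cite{HLY,HLS}, or a drift that
factors through the diffusion coefficient \cite{HLS}. Several of these papers allow
interactions of superlinear growth, which we do not treat.

We go beyond logarithmic growth and exponential integrability, up to a threshold which we
prove to be exact (Corollary \ref{dich}). For the networks \eqref{net} we obtain the
optimal rate, without the loss of $\varepsilon$, and we show that a time dependent exponent
is unavoidable in the critical case. To our knowledge these statements are new even
without delay, jumps and spatial structure.

The proofs use several known ideas. The coupling is that of \cite{Sz}. Truncation at a level
depending on the current error, followed by an Osgood argument, appears in \cite{BCC,E},
and our condition \eqref{O} is analogous to Yudovich's for the Euler equations \cite{Y}.
We handle the supremum norm with Lenglart's and Young's inequalities, as in \cite{MS}.
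Exponentially large random stability constants occur in \cite{BCD}, and stopping at large
empirical averages in \cite{GHV,HLY}. As in \cite{S87}, the only randomness in our
counterexample is in the initial condition. The main additional ingredient is the
comparison estimate in Appendix \ref{app}, which uses monotonicity while two neurons are
close and coercivity after they have separated.

\begin{hyp}\label{hyp1}
There are positive functions $K,\tilde K(R)\in L^1[0,T]$ and a nondecreasing function
$\ell:[0,\infty)\to[1,\infty)$ such that the following holds for all $R,t,r,r'$ and all
$x,\tilde x,y,\tilde y\in\mathbb D$ with $\|\cdot\|_t\le R$. The arguments $t,r,r'$ are omitted.
\begin{itemize}
\item Local dynamics:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1}
$2\langle x_{t-}-\tilde x_{t-},f(x)-f(\tilde x)\rangle+|g(x)-g(\tilde x)|^2
\le K_t\ell(R)\|x-\tilde x\|_t^2$;
\item\label{L2} $2\langle x_{t-},f(x)\rangle+|g(x)|^2\le K_t\rho_t(x)^2$;
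\item\label{L3} $f$ is continuous in $x$ for the supremum norm, and
$|f(x)|+|g(x)|^2\le\tilde K_t(R)$.
\end{enumerate}
\item Synaptic transmission:
\begin{enumerate}[label=(L\arabic*),start=4]
\item\label{L4} with $\Delta=\|x-\tilde x\|_t+\|y-\tilde y\|_t$,
\[
|\theta(x,y)-\theta(\tilde x,\tilde y)|\le K_t\ell(R)\Delta,\qquad
|\beta(x,y)-\beta(\tilde x,\tilde y)|^2\le K_t\ell(R)\Delta^2;
\]
\item\label{L5} $|\theta(x,y)|\le K_t(1+\|x\|_t+\|y\|_t)$ and
$|\beta(x,y)|^2\le K_t(1+\|x\|_t+\|y\|_t)^2$.
\end{enumerate}
\item Initial data:
\begin{enumerate}[label=(L\arabic*),start=6]
\item\label{L6} $\sup_r\E\|z^r\|_0^2<\infty$.
\end{enumerate}
\end{itemize}
\end{hyp}

This hypothesis is assumed throughout. We put $A:=\int_0^TK_t\,\de t$, and write
$\nn{\cdot}_q$ for the $L^q(\PP)$-norm and $\nn{\cdot}:=\nn{\cdot}_{3/2}$. Constants
$c,c_0,c_1,c_2$ are absolute. Constants $C$ may depend on the model, but not on $N$,
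the neuron, or the auxiliary parameters $n,p,R,\varepsilon$ below.

\begin{prop}
Equation \eqref{net} has a unique strong solution.
\end{prop}

Indeed, as an equation in $\R^{Nd}$ it satisfies the assumptions of Theorem \ref{MSthm}.

\begin{example}[Conductance-based neurons with chemical synapses]
Let $G_l$, $q_\infty$ and $s$ be bounded Lipschitz functions, and let $J$ be bounded and
measurable. Consider voltages $V^i$ and gating variables $q^i$ with
\begin{align*}
\de V^i_t&=\Big[I-\sum_lG_l(q^i_t)(V^i_t-E_l)
-\frac1N\sum_jJ(r_i,r_j)(V^i_t-E_{\rm syn})\,
s\Big(\sup_{t-\tau\le u<t}V^j_u\Big)\Big]\de t+\de W^i_t,\\
\de q^i_t&=\big(q_\infty(V^i_t)-q^i_t\big)\de t .
\end{align*}
In general both the monotonicity and the Lipschitz assumption of \cite{MSSZ} fail, while
Hypothesis \ref{hyp1} holds with $\ell(R)=1+R$. For i.i.d.\ positions and bounded initial
data, the results below give a pathwise error $O(N^{-1/2})$ for every $T$.
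\end{example}

\subsection{Well-posedness of the McKean-Vlasov equation}

Let $\cR$ be a Borel measure on $\Gamma$ with $\cR(\Gamma)\le1$. The limit equation is
\begin{equation}\label{MV}
\begin{split}
\de X^r_t&=f(t,r,X^r)\,\de t+g(t,r,X^r)\,\de M_t
+\int_\Gamma\tilde\E\,\theta(t,r,r',X^r,\tilde X^{r'})\,\cR(\de r')\,\de t\\
&\quad+\int_\Gamma\tilde\E\,\beta(t,r,r',X^r,\tilde X^{r'})\,\cR(\de r')\,\de Z_t,
\qquad X^r=z^r\ \text{ on }[-\tau,0],
\end{split}
\end{equation}
where $\tilde X$ is $X$ on a second copy $\tilde\Omega$ of $\Omega$. A \emph{solution} is a
jointly measurable family of adapted c\`adl\`ag processes with
$\int\E\|X^r\|_T\,\cR(\de r)<\infty$ that satisfies \eqref{MV} for every $r$.

Let $U=(U^r)$ be a uniformly bounded, jointly measurable family of random paths. We denote
by $\Psi U$ the solution of \eqref{MV} with $\tilde U$ in place of $\tilde X$, which exists
by Theorem \ref{MSthm}. We shall use the truncated Picard iteration
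\begin{equation}\label{picard}
X^0:=0,\qquad U^{n,r}:=X^{n,r}\one_{\{\|X^{n,r}\|_T\le n\}},\qquad X^{n+1}:=\Psi U^n .
\end{equation}

\begin{lem}\label{mom}
For $1\le q<2$ there is $C_q$ such that $\nn{\rho_T(X)}_q\le C_q$ whenever $X$ is a neuron of
\eqref{net}, a member of a solution of \eqref{MV}, or one of the iterates $X^{n,r}$.
\end{lem}

\begin{proof}
Put $\rho=\rho(X)$. In the three cases let $m_t$ be $\sum_jw_j\rho_t(X^j)$,
$\int\E\rho_t(X^{r'})\cR(\de r')$ and $\int\E\rho_t(U^{n-1,r'})\cR(\de r')$, respectively.
It\^o's formula, \ref{L2} and \ref{L5} give
\begin{equation}\label{ito}
|X_t|^2=|X_0|^2+\int_0^t\alpha_s\,\de s+\mathcal M_t,\qquad \alpha\le4K(\rho+m)^2,
\end{equation}
with a local martingale $\mathcal M$. Let $\sigma$ be the first time at which $\rho$, or in the
network $\max_j\rho(X^j)$, exceeds a given level. By \eqref{leng}, the functions
$\phi(t)=\nn{\rho_{t\wedge\sigma}}_q$ and $\mu(t)=\nn{m_{t\wedge\sigma}}_q$ are finite, and by
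\eqref{leng} and \eqref{young},
\[
\phi(t)\le C_0+\tfrac14\big(\phi(t)+\mu(t)\big)+C_0\int_0^tK(\phi+\mu)\,\de s ,
\]
where $C_0\ge1$ depends only on $q$ and \ref{L6}. Equality holds if $\phi$ and $\mu$ are both
replaced by $m^*(t):=2C_0\exp(4C_0\int_0^tK)$.

In the network, $\mu\le\max_i\phi$, so Gronwall's lemma gives $\phi\le m^*$. For the
iterates, $\mu\le m^*$ implies $\phi\le m^*$, and we use induction. In both cases the
stopping is removed by monotone convergence. For a solution of \eqref{MV}, $m$ is
deterministic and bounded. Hence $\phi$ is bounded uniformly in $r$ and in the level. After
removing the stopping we have $\mu\le\sup_r\phi$, and again $\phi\le m^*$.
\end{proof}

A nondecreasing function $Q:[0,\infty)\to[1,\infty)$ is called a \emph{profile} of a family
of processes if each member $X$ satisfies
\[
\PP\big(\rho_T(X)>Q(p)\big)\le e^{-p},\qquad p\ge0 .
\]
We call $Q$ \emph{admissible} if
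\begin{equation}\label{O}
\int_0^\infty\frac{\de p}{\ell(2Q(p))}=\infty .
\end{equation}

\begin{thm}\label{wp}
\begin{enumerate}[label=(\alph*)]
\item A solution of \eqref{MV} that has an admissible profile is the only solution.
\item Suppose that for every $m$ the processes $(\Psi U)^r$ with $r\in\Gamma$ and
$\int\E\rho_T(U^{r'})\cR(\de r')\le m$ have a common admissible profile. Then \eqref{MV}
has a unique solution, and this solution has an admissible profile.
\end{enumerate}
\end{thm}

We prove this in Section \ref{secwp}. The assumption in (b) concerns a single neuron with
prescribed input, and we now check it in three classes. Every model is of \emph{class $0$}.
A model is of \emph{class $b\in\{1,2\}$} if $|g|^2+|\beta|^2\le K_t$, if
$\sup_r\E\exp(\eta\|z^r\|_0^b)<\infty$ for some $\eta>0$, and if the jump components of $g$
and $\beta$ are uniformly bounded ($b=1$) or zero ($b=2$).

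\begin{lem}\label{tails}
For fixed $m$, the processes in Theorem \ref{wp}(b) and all solutions of \eqref{MV} have the
profile $Q(p)=Ce^p$ in class $0$, and $Q(p)=C(1+p)^{1/b}$ in class $b\in\{1,2\}$.
\end{lem}

\begin{proof}
In class $0$ use the proof of Lemma \ref{mom} and Markov's inequality. Let $b\ge1$. By
\eqref{ito} and Gronwall's lemma, $\rho_t^2\le C_1(\rho_0^2+\sup_{s\le t}\mathcal M_s)$.
For $R\ge1$ let $\sigma=\inf\{t\ge0:\rho_t>R\}\wedge T$. If $\rho_T>R$, then $\rho_0^2$ or
$\sup_{s\le\sigma}\mathcal M_s$ is at least $x:=R^2/(2C_1)$. Up to time $\sigma$ we have
$\langle\mathcal M\rangle\le v:=CR^2$, and the jumps of $\mathcal M$ are bounded by $j:=CR$
if $b=1$ and by $j:=0$ if $b=2$. Bernstein's inequality \cite{DZ} states that then
$\PP(\sup_{s\le\sigma}\mathcal M_s\ge x)\le\exp(-x^2/(2v+2jx))$. Hence
$\PP(\rho_T>R)\le C\exp(-R^b/C)$.
\end{proof}

\subsection{Propagation of chaos}

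Given a solution $X$ of \eqref{MV}, let $\bar X^i$ be $X^{r_i}$ evaluated on the $i$-th copy
of $\Omega$. The pairs $(r_i,\bar X^i)$ are independent, and $\bar X^i$ has the same noise and
initial path as $X^i$. Put
\[
h_N:=\Big(\sum_jw_j^2\Big)^{1/2},\qquad \cR_N:=\sum_jw_j\,\mathrm{Law}(r_j).
\]

\begin{hyp}\label{hyp2}
We have $h_N\to0$, and one of the following holds.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\cR_N\to\cR$ in total variation.
\item\label{S2} For every $\varepsilon\in(0,1)$ there is a finite measurable partition of
$\Gamma$ such that $\cR_N(G)\to\cR(G)$ for each cell $G$, and $z^r$ depends only on the cell of
$r$. Moreover, for $R\le1/\varepsilon$, \ref{L1} and \ref{L4} remain valid, with
$\varepsilon K_t$ added on the right, if the positions in the subtracted terms are moved
within their cells.
\end{enumerate}
\end{hyp}

Condition \ref{S2} is a local form of \cite[Hypothesis 1.6]{MSSZ} and covers deterministic
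positions. Condition \ref{S1} requires nothing of the coefficients. For a pair
$e=(e^\theta,e^\beta)$ of functions of time let
\[
[e]:=\int_0^T|e^\theta_t|\,\de t+\Big(\int_0^T|e^\beta_t|^2\,\de t\Big)^{1/2}.
\]
The error due to the placement of the neurons is
\[
\delta_N:=\sup_r\nn{\Big[\int_\Gamma F^r(r')\,(\cR_N-\cR)(\de r')\Big]},\qquad
F^r(r'):=\tilde\E\,\Theta(\cdot,r,r',X^r,\tilde X^{r'}).
\]
Fix $\kappa\in(0,1)$ and put $\varepsilon_N:=h_N^\kappa+\delta_N$. We also allow $\kappa=1$ if
\begin{equation}\label{V}
\sup_{r,r'}\E\tilde\E|\theta(t,r,r',X^r,\tilde X^{r'})|^2\le CK_t^2,\qquad
\sup_{r,r'}\E\tilde\E|\beta(t,r,r',X^r,\tilde X^{r'})|^2\le CK_t .
\end{equation}
This holds if $\sup_r\E\|X^r\|_T^2<\infty$, in particular in classes $1$ and $2$. If
\eqref{V} holds, $w_j=1/N$, and the positions are i.i.d.\ with law $\cR$, then
$\varepsilon_N=N^{-1/2}$.

\begin{thm}\label{poc}
There is an absolute constant $c_0$ such that the following holds for every solution $X$
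of \eqref{MV} with an admissible profile $Q$.
\begin{enumerate}[label=(\alph*)]
\item Under Hypothesis \ref{hyp2} we have $\varepsilon_N\to0$ and
\begin{equation}\label{conv}
\lim_{N\to\infty}\max_{i\le N}\E\sup_{t\le T}|X^i_t-\bar X^i_t|^q=0,\qquad 0<q<2 .
\end{equation}
\item For all $N$ and $p\ge0$,
\[
\int_p^{\log(1/\varepsilon_N)}\frac{\de s}{\ell(2Q(11s))}\ge c_0A
\quad\Longrightarrow\quad \max_{i\le N}\E\|X^i-\bar X^i\|_T\le Ce^{-p}.
\]
\item If $\sup_r\E\exp\big(\gamma\,\ell(2\rho_T(X^r))\big)<\infty$ for some $\gamma>c_0A$, then
\[
\max_{i\le N}\E\|X^i-\bar X^i\|_T\le C\varepsilon_N .
\]
\end{enumerate}
\end{thm}

Section \ref{secpoc} contains the proof.

\begin{remark}
To recover the model of \cite{MSSZ}, fix its disorder parameter $\omega'$ and let $Z$ have one
independent block for each of the $P$ subpopulations. For large $N$ our normalization is
achieved by dividing the weights and $\cR$ by $2P$ and multiplying $\Theta$ by $2P$.
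Conditions (H1)--(H5) of that paper imply Hypothesis \ref{hyp1} with $\ell\equiv1$. They also
imply \eqref{V}, since the ordinary Gronwall lemma then bounds $\sup_{r,t}\E|X^r_t|^2$. Under
\cite[Hypothesis 1.6]{MSSZ} we therefore obtain
$\max_i\E\|X^i-\bar X^i\|_T\le C(\omega')(h_N+\delta_N)\to0$. Convergence in probability under
the joint law of noise and disorder follows by bounded convergence, without their
exponential moment condition (H6).

The error is measured differently in the two papers. In \cite{MSSZ} it is
$\sup_t\E|\cdot|^2$. Here the supremum is inside the expectation, and we do not claim the
exponent $2$, for which Lemma \ref{mom} gives no a priori bound.
\end{remark}

\subsection{Sharpness}

\begin{thm}\label{sharp}
Let $\ell\ge1$ and $Q\ge3$ be nondecreasing on $[0,\infty)$ with
$\int_0^\infty Q(p)^2e^{-p}\de p<\infty$, and put $\ell_Q(p):=\min\{\ell(Q(p)-3),e^p\}$.
There is a network in $\R^3$ with a single position, $w_j=1/N$, no noise, no delay, smooth $f$
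and smooth, bounded, globally Lipschitz $\theta$, that has the following properties for
every $T>0$. Hypothesis \ref{hyp1} holds with this $\ell$ and an absolute constant $K$.
Equation \eqref{MV} has a solution $X$ that is constant in time and has the profile $Q$.
Moreover:
\begin{enumerate}[label=(\alph*)]
\item For all large $N$ we have $\E|X^1_T-\bar X^1_T|\ge N^{-1/2}/C$, and for
$1\le p\le\frac12\log N$,
\[
\int_{p/2}^{\frac12\log N}\frac{\de s}{\ell_Q(s)}\le\frac T{14}
\quad\Longrightarrow\quad \E|X^1_T-\bar X^1_T|\ge\frac{e^{-p}}{11}.
\]
\item If $\int_0^\infty\de p/\ell(Q(p)-3)<\infty$, then \eqref{MV} has at least three solutions
with different laws, and there is a bounded Lipschitz function $\varphi$ with
\[
\liminf_{N\to\infty}\mathrm{Cov}\big(\varphi(X^1_T),\varphi(X^2_T)\big)>0 .
\]
\end{enumerate}
\end{thm}

The network is constructed in Section \ref{secsharp}. The three theorems combine to an exact
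criterion.

\begin{cor}\label{dich}
Let $T>0$, $b\in\{0,1,2\}$, and let $\ell\ge1$ be nondecreasing. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\int_1^\infty\frac{R^{b-1}}{\ell(R)}\,\de R=\infty$.
\item For every model of class $b$ satisfying Hypothesis \ref{hyp1} with this $\ell$,
equation \eqref{MV} has exactly one solution.
\item For every such model, \eqref{MV} has a solution for which \eqref{conv} holds along all
sequences of networks satisfying Hypothesis \ref{hyp2}.
\end{enumerate}
\end{cor}

\begin{proof}
For the profiles of Lemma \ref{tails}, the substitution $R=2Q(p)$ turns \eqref{O} into (i).
Thus (i) implies (ii) and (iii) by Theorems \ref{wp} and \ref{poc}. If (i) fails, apply
Theorem \ref{sharp}(b) with $Q(p)=3+e^{p/3}$ for $b=0$ and $Q(p)=3+p^{1/b}$ otherwise. The
resulting model is of class $b$ and violates (ii). It violates (iii) because \eqref{conv}
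would force the covariance to tend to zero.
\end{proof}

\begin{remark}[Rates]
Let $\varepsilon_N=N^{-1/2}$. Put $\psi(R)=\log R$ in class $0$ and $\psi(R)=R^b$ in class
$b\ge1$. Inserting the above profiles into Theorems \ref{poc} and \ref{sharp} gives the
following, where the conditions on $\ell$ refer to $R\to\infty$.
\begin{itemize}
\item If $\ell=o(\psi)$, the error is $O(N^{-1/2})$ for every $T$, and this is optimal.
\item If $\ell\asymp\psi$, the error is $O(N^{-1/2})$ for small $T$, and $O(N^{-\alpha})$ with
some $\alpha=\alpha(T)>0$ for every $T$. In the example, the best exponent lies between
$e^{-CT}$ and $e^{-T/C}$ for large $T$.
\item If $\ell\asymp\psi\log\psi$, the error is $O(\exp(-(\log N)^\alpha))$ with some
$\alpha>0$. For every $T$ the example has a lower bound of the same form with an exponent
$\alpha'<1$. So chaos propagates, but with no polynomial rate.
\item If $\ell\asymp\psi(\log\psi)^{1+\eta}$ with $\eta>0$, chaos can be lost instantly.
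\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{wp}}\label{secwp}

We use the functional $D$ and Lemma \ref{osg} from the Appendix. The index space is
$J=\Gamma\times\tilde\Omega$ with $\pi=\cR\otimes\tilde\PP$, and $m$ is the bound on the first
moments from Lemma \ref{mom}. In both parts of the proof $\cE=0$. By \eqref{O}, for each
$p\ge0$ there is a $p_0$ satisfying \eqref{pp0}, so $p$ is arbitrary.

\paragraph{Uniqueness:} Let $Y$ be a solution with an admissible profile and let $X$ be any
solution. Apply Lemma \ref{osg}(i) to $X^r$ and $Y^r$, with inputs $\tilde X$ and $\tilde Y$ and with
$u(t)=\sup_r\nn{D_t(X^r,Y^r)}$. Taking the supremum over $r$ and using Lemma \ref{osg}(ii), we get
\[
\sup_r\nn{\,\|X^r-Y^r\|_T}\le u(T)\le Ce^{-p}.
\]
Now let $p\to\infty$.

\paragraph{Existence:} By Lemma \ref{mom} and the assumption, the iterates \eqref{picard} with
$n\ge1$ have a common admissible profile $Q$. Fix $p$ and put
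\[
u_{n,k}(t)=\sup_r\nn{D_t(X^{n,r},X^{k,r})},\qquad \bar u=\limsup_{n,k\to\infty}u_{n,k}.
\]
These functions are nondecreasing and uniformly bounded. The pairs $(U^{n,r},U^{k,r})$ and
$(X^{n,r},X^{k,r})$ coincide outside an event of probability at most $C/(n\wedge k)$. By
H\"older's inequality and Lemma \ref{mom},
\[
\sup_r\nn{D_t(U^{n,r},U^{k,r})}\le u_{n,k}(t)+C(n\wedge k)^{-1/11}.
\]
Apply Lemma \ref{osg}(i) to $X^{n+1,r}$ and $X^{k+1,r}$, taking for $u$ the maximum of this bound
and $u_{n+1,k+1}$. By Fatou's lemma, $\bar u$ satisfies the inequality in
Lemma \ref{osg}(ii). Hence $\bar u(T)\le Ce^{-p}$, and since $p$ is arbitrary,
\[
\lim_{n,k\to\infty}\sup_r\nn{\,\|X^{n,r}-X^{k,r}\|_T}=0 .
\]
Along a subsequence that does not depend on $r$, the paths $X^{n,r}$, $X^{n+1,r}$ and $U^{n,r}$
therefore converge uniformly, almost surely for each $r$, to a jointly measurable, adapted,
c\`adl\`ag limit $X^r$. By Fatou's lemma $X$ has the profile $Q$ and satisfies the bounds of
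Lemma \ref{mom}.

It remains to pass to the limit in the equation for $X^{n+1,r}$. By \ref{L1} and \ref{L3},
\[
|g(x)-g(\tilde x)|^2\le K_t\ell(R)\|x-\tilde x\|_t^2+4\tilde K_t(R)\|x-\tilde x\|_t
\]
on the ball of radius $R$. So all four coefficients are continuous in the paths. For fixed $t$
and almost every $\omega$, the averages
$\int\tilde\E\,\Theta(t,r,r',X^{n+1,r},\tilde U^{n,r'})\cR(\de r')$ converge, because the
integrands are uniformly integrable by \ref{L5} and Lemma \ref{mom}. By \ref{L3}, \ref{L5} and
dominated convergence, the drifts converge in $L^1(\de t)$ and the noise coefficients in
$L^2(\de t)$, almost surely. The stochastic integrals then converge in probability, so $X$
solves \eqref{MV}. It is unique by (a). \qed

\section{Proof of Theorem \ref{poc}}\label{secpoc}

We compare $X^i$ with $\bar X^i$ in the setting of the Appendix, with $J=\{1,\dots,N\}$,
$\pi(\{j\})=w_j$, $(U^j,V^j)=(X^j,\bar X^j)$ and $m=1+\sup_r\E\rho_T(X^r)$. Thus
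$D^j=D(X^j,\bar X^j)$. With $F^i(r')=\tilde\E\,\Theta(\cdot,r_i,r',\bar X^i,\tilde X^{r'})$, the
defect of neuron $i$ is
\[
e^i=\int F^i\,\de\cR-\sum_jw_j\Theta(\cdot,r_i,r_j,\bar X^i,\bar X^j),\qquad
\cE^i=[e^i]+\Big(\sum_jw_j\rho_T(\bar X^j)-m\Big)^+ .
\]

\paragraph{The defect:} We first show that
\begin{equation}\label{defect}
\max_i\nn{\cE^i}\le C\varepsilon_N .
\end{equation}
Let $\xi_j$ be independent centered random variables in a Hilbert space and let $1\le s\le2$.
Symmetrization and Jensen's inequality give
$\E|\sum w_j\xi_j|^s\le2^s\sum w_j^s\E|\xi_j|^s$. H\"older's inequality gives
$\sum w_j^s\le h_N^{2(s-1)}$. Hence
\begin{equation}\label{type}
\E\Big|\sum_jw_j\xi_j\Big|^s\le4h_N^{2(s-1)}\max_j\E|\xi_j|^s .
\end{equation}
Now write $e^i=\int F^i\,\de(\cR-\cR_N)-\sum_jw_j\xi_j$ with
\[
\xi_j=\Theta(\cdot,r_i,r_j,\bar X^i,\bar X^j)-\int F^i(r')\,\PP(r_j\in\de r').
\]
The integral against $\cR-\cR_N$ contributes at most $\delta_N$ to $\nn{[e^i]}$. The term $j=i$
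contributes at most $Cw_i\le Ch_N$. Given $(r_i,\bar X^i)$, the remaining $\xi_j$ are independent and
centered. Choose $s\in[3/2,2)$ with $2(s-1)/s\ge\kappa$, or $s=2$ if $\kappa=1$. By \ref{L5} and
Lemma \ref{mom}, or by \eqref{V} if $s=2$, we have for $j\ne i$
\[
\nn{\xi^\theta_j(t)}_s\le CK_t,\qquad \nn{\,\|\xi_j^\beta\|_{L^2(\de t)}}_s\le C .
\]
Apply the argument for \eqref{type} conditionally, to $\xi_j^\theta(t)$ for each $t$ and to
$\xi_j^\beta$ in $L^2(\de t)$. With Minkowski's inequality we obtain $\nn{[e^i]}\le C\varepsilon_N$.

The second term of $\cE^i$ is at most $(H-1)^+$, where
$H=\sum_jw_j(\rho_T(\bar X^j)-\E\rho_T(\bar X^j))$. By \eqref{type} with $s=7/4$,
$\E((H-1)^+)^{3/2}\le\E|H|^{7/4}\le Ch_N^{3/2}$. This proves \eqref{defect}.

\paragraph{Proof of (b):} Apply Lemma \ref{osg}(i) with $p_0=\log(1/\varepsilon_N)$ and
$u(t)=\max_i\nn{D^i_t}$, and take the maximum over $i$. Lemma \ref{osg}(ii) then gives
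$u(T)\le Ce^{-p}$.

\paragraph{Proof of (a):} Suppose that $\delta_N\to0$. Then $\varepsilon_N\to0$, and (b) and
\eqref{O} give \eqref{conv} for $q=1$. Lemma \ref{mom} extends this to all $q<2$. Since
$\nn{[F^r(r')]}\le C$, condition \ref{S1} implies $\delta_N\to0$.

Assume \ref{S2}, and write $r\sim\tilde r$ for points in the same cell of the partition belonging
to $\varepsilon$. For $r\sim\tilde r$, $r'\sim\tilde r'$ and $R\le1/\varepsilon$, \ref{S2} and
\ref{L5} give
\begin{equation}\label{osc}
\big[\Theta(\cdot,r,r',x,y)-\Theta(\cdot,\tilde r,\tilde r',x,\tilde y)\big]
\le C\big(\ell(R)\|y-\tilde y\|_T+\sqrt\varepsilon+\varrho\one_{\{\varrho>R\}}\big),
\end{equation}
where $\varrho=\rho_T(x)+\rho_T(y)+\rho_T(\tilde y)$. If members of $X$ or $\tilde X$ are inserted, the
last term has $L^{3/2}$-norm at most $CR^{-1/6}$, by Lemma \ref{mom} with $q=7/4$.

We claim that $\Delta(\varepsilon):=\sup_{r\sim\tilde r}\E\|X^r-X^{\tilde r}\|_T\to0$ as
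$\varepsilon\to0$. Fix $p$ and choose $p_0$ satisfying \eqref{pp0}. Compare $X^r$ with
$X^{\tilde r}$, with $J$ as in Section \ref{secwp} and both inputs equal to $\tilde X$. The defect is
\[
e=\int\tilde\E\big(\Theta(\cdot,\tilde r,r',X^{\tilde r},\tilde X^{r'})
-\Theta(\cdot,r,r',X^{\tilde r},\tilde X^{r'})\big)\cR(\de r'),
\]
so \eqref{osc} with $R=1/\varepsilon$ gives $\nn{\cE}\le C\varepsilon^{1/6}$. For small
$\varepsilon$ we have $\nn{\cE}\le e^{-p_0}$ and $2Q(11p_0)\le1/\varepsilon$, so Lemma \ref{osg}
applies. As the inputs agree,
\[
\int D^j_t\,\pi(\de j)=\int\E\big(\rho_t(X^{r'})\one_{\{\vartheta(X^{r'})\le t\}}\big)\cR(\de r')
\le Cv(t).
\]
Taking $u=\max\{\nn{D(X^r,X^{\tilde r})},Cv\}$, we obtain $\Delta(\varepsilon)\le Ce^{-p}$. This
proves the claim.

Finally, replace $F^r$ on each cell by its value at one point of the cell. By \eqref{osc},
\[
\delta_N\le C\big(\ell(R)\Delta(\varepsilon)+\sqrt\varepsilon+R^{-1/6}\big)
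+C\sum_G|\cR_N(G)-\cR(G)|,\qquad R\le1/\varepsilon .
\]
Let $N\to\infty$, then $\varepsilon\to0$, and then $R\to\infty$.

\paragraph{Proof of (c):} Here we use Lemma \ref{key} with the barrier $R(t)\equiv\infty$, so that
$\vartheta=\infty$. Let $c_2$ be the absolute constant in \eqref{level} below. We may assume
$c_0\ge12c_2$, and we choose $\eta$ with $c_2A<\eta<\gamma/12$. Put
\[
\Lambda^j_t=\ell(2\rho_t(\bar X^j)),\qquad \Xi^j_t=\big(\Lambda^j_te^{\eta\Lambda^j_t}\big)^3,
\qquad S_t=\sum_jw_j\Lambda^j_tD^j_t .
\]
The $\Xi^j_T$ are independent and have uniformly bounded fourth moments. Fix $B$, independent of
$N$, with $B\ge1+\max_j\E\Xi^j_T$, and let
\[
\sigma=\inf\Big\{t\in[0,T]:\sum_jw_j\Xi^j_t>B\Big\},\qquad
\sigma^i_n=\inf\{t\in[0,T]:\Lambda^i_t>n\}.
\]
Markov's inequality for the fourth power of the centered sum gives
\begin{equation}\label{rare}
\PP(\sigma\le T)\le Ch_N^4 .
\end{equation}
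Set $I(t)=\nn{(\int_0^{t\wedge\sigma}KS^2\de s)^{1/2}}$. This is finite, since
$S_s\le B^{1/3}(\sum_jw_j(D^j_T)^{3/2})^{2/3}$ for $s<\sigma$.

Before time $\sigma\wedge\sigma^i_n$, condition \eqref{aS} holds for neuron $i$ with the constant
$a=n+B+m^2$. By Lemma \ref{key}, \eqref{defect} and \eqref{young}, the function
$d_n(t)=\nn{D^i_{t\wedge\sigma\wedge\sigma^i_n}}$ satisfies
\[
d_n(t)\le C\varepsilon_N+c\sqrt a\,I(t)+\tfrac12d_n(t)+ca\int_0^tKd_n\,\de s .
\]
Hence, for all integers $n\ge1$,
\begin{equation}\label{level}
d_n(t)\le C\sqrt n\,e^{c_2An}\big(\varepsilon_N+I(t)\big).
\end{equation}
We now sum over all levels $n$ instead of choosing one. Let
$L^i_t=\sup_{0\le s<t\wedge\sigma}\Lambda^i_s$, with $L^i_t=1$ if $t\wedge\sigma=0$. On
$\{n-1<L^i_t\le n\}$ we have $\sigma^i_n\ge t\wedge\sigma$. Therefore
\begin{equation}\label{weighted}
\nn{e^{-\eta L^i_t}D^i_{t\wedge\sigma}}\le\sum_{n\ge1}e^{-\eta(n-1)}d_n(t)
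\le C\big(\varepsilon_N+I(t)\big).
\end{equation}
Put $S_{0-}=0$. By H\"older's inequality and the definition of $\sigma$,
\[
S_{(t\wedge\sigma)-}\le
B^{1/3}\Big(\sum_jw_j\big(e^{-\eta L^j_t}D^j_{t\wedge\sigma}\big)^{3/2}\Big)^{2/3}.
\]
By \eqref{weighted} and \eqref{young}, $\phi(t):=\nn{S_{(t\wedge\sigma)-}}$ thus satisfies
\[
\phi(t)\le C\big(\varepsilon_N+I(t)\big)\le C\varepsilon_N+\tfrac12\phi(t)+C\int_0^tK\phi\,\de s .
\]
So $\phi(T)\le C\varepsilon_N$ and $I(T)\le\sqrt A\,\phi(T)\le C\varepsilon_N$. Finally, by
\eqref{weighted}, \eqref{rare} and Lemma \ref{mom},
\[
\E\|X^i-\bar X^i\|_T\le\nn{e^{\eta\Lambda^i_T}}_3\nn{e^{-\eta L^i_T}D^i_{T\wedge\sigma}}
+C\,\PP(\sigma\le T)^{1/3}\le C\varepsilon_N .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

A small mean field moves a few very sensitive neurons. These increase the mean field enough to
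move a larger group of less sensitive ones, and so on. We estimate the duration of this cascade.

\paragraph{The network:} Extend $\ell$ by $\ell(0)$ to the negative axis. Let $\alpha$ be the
convolution of $\ell$ with a fixed smooth probability density supported in $[0,1]$. Then
$\ell(\xi-1)\le\alpha(\xi)\le\ell(\xi)$ and $|\alpha'(\xi)|\le c\,\ell(\xi)$. Fix
$\chi\in C_c^\infty(\R^2)$ with $\chi=1$ on the unit circle. For states
$(\xi,y)\in\R\times\R^2$ put $\Phi(y)=\chi(y)\,y_1\,(-y_2,y_1)$, $\varphi(\xi,y)=\chi(y)y_2$,
$g=\beta=0$ and
\[
f(\xi,y)=\big(0,\ \alpha(\xi)\,y_2\,\Phi(y)\big),\qquad
\theta\big((\xi,y),(\xi',y')\big)=\big(0,\ \varphi(\xi',y')\,\Phi(y)\big).
\]
The field $f$ is orthogonal to the state, and it is Lipschitz with constant $c\,\ell(R)$ on the
ball of radius $R$. Hence \ref{L1}--\ref{L5} hold with an absolute constant $K$.

The initial path is constant. We take $\xi=Q(H)-2$, where $H$ is standard exponential.
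Independently, $y=(1,0)$ with probability $\frac12$, and $y=(0,\pm1)$ with probability $\frac14$
each. Then \ref{L6} holds. Both $\xi$ and $|y|=1$ are conserved, so $\rho_T\le Q(H)$ and $Q$ is a
profile. The coordinate $x=y_2$ solves
\begin{equation}\label{ode}
\dot x_t=(1-x_t^2)\big(\alpha(\xi)x_t+\mu_t\big),\qquad \alpha(\xi)\ge\ell_Q(H),
\end{equation}
where $\mu_t=\frac1N\sum_jx^j_t$ in the network and $\mu_t=\E x_t$ in \eqref{MV}. Neurons with
$x_0=\pm1$ never move. We call those with $x_0=0$ \emph{mobile}. The choice $\mu\equiv0$ gives the
constant solution $X$. As long as $\mu\ge0$, the coordinate $x$ of a mobile neuron is nonnegative
and nondecreasing.

For $p\ge1$ and $k\ge0$ put
\[
p_k=2^kp,\qquad t_k=\frac{7p_k}{\ell_Q(p_k)}\le14\int_{p_k/2}^{p_k}\frac{\de s}{\ell_Q(s)} .
\]
We use the following fact.
\begin{itemize}
\item[$(*)$] If $\mu\ge0$, and $\mu\ge e^{-p_{k+1}}/8$ on an interval of length $t_k$, then every
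mobile neuron with $H\ge p_k$ has $x\ge\frac12$ from the end of this interval on.
\end{itemize}
Indeed, $\dot x\ge\frac34(\ell_Q(p_k)x+e^{-2p_k}/8)$ on the interval as long as $x\le\frac12$. Since
$\ell_Q(p_k)\le e^{p_k}$, the time needed to reach $\frac12$ is at most
\[
\frac{4\log\big(1+4\ell_Q(p_k)e^{2p_k}\big)}{3\,\ell_Q(p_k)}
\le\frac{4(3p_k+\log5)}{3\,\ell_Q(p_k)}\le t_k .
\]

\paragraph{Proof of (a):} Let $n$ be maximal with $p_n\le\frac12\log N$. Let $\mathcal G$ be the
event that $|\mu_0|\ge N^{-1/2}/8$ and that, for each $k\le n$, at least $Ne^{-p_k}/4$ neurons are
mobile with $H\ge p_k$. By the central limit theorem, the probability of the first condition
tends to a limit larger than $0.85$. Each of the at most $\log N$ counts is binomial with mean
$Ne^{-p_k}/2\ge\sqrt N/2$. By Chebyshev's inequality it falls below half its mean with probability
at most $8/\sqrt N$. So $\PP(\mathcal G)\ge\frac34$ for all $N$ beyond an absolute constant.

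On $\mathcal G$ we may assume $\mu_0>0$, by the symmetry $x\mapsto-x$. Then $\mu$ is nondecreasing,
and $\mu_0\ge e^{-p_{n+1}}/8$. Apply $(*)$ successively for $k=n,n-1,\dots,0$. After step $k$ we have
$\mu-\mu_0\ge\frac12\cdot\frac14e^{-p_k}$, which is what the next step requires. The total time is at
most $14\int_{p/2}^{p_n}\de s/\ell_Q(s)\le T$. Hence
\begin{equation}\label{low}
|\mu_T|\ge|\mu_T-\mu_0|\ge e^{-p}/8\qquad\text{on }\mathcal G .
\end{equation}
By exchangeability, $\E|X^1_T-\bar X^1_T|\ge\E|\mu_T-\mu_0|\ge\frac3{32}e^{-p}\ge e^{-p}/11$.

For the bound $N^{-1/2}/C$, use $\mathcal G$ with $p=1$. On this event at least $N/(4e)$ neurons are
mobile, and each of them has $|x_T|\ge\min\{\frac12,\frac34T|\mu_0|\}$.

\paragraph{Proof of (b):} Now $1/\ell_Q$ is integrable. Fix $p\ge1$ with
$14\int_{p/2}^\infty\de s/\ell_Q(s)\le T$. Then \eqref{low} holds for all large $N$. By symmetry
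$\E x^1_T=0$, so
\[
\frac34\cdot\frac{e^{-2p}}{64}\le\E\mu_T^2\le\frac1N+\frac{N-1}N\,\mathrm{Cov}(x^1_T,x^2_T).
\]
Since $x^i_T=\varphi(X^i_T)$, this proves the assertion about the covariance.

For measurable $\mu:[0,T]\to[0,1]$ let $(\mathcal T\mu)_t=\frac12\E x_t$, where $x$ solves
\eqref{ode} with $x_0=0$. Each fixed point of $\mathcal T$ yields a solution of \eqref{MV} with mean
field $\mu$. By comparison and continuous dependence for \eqref{ode}, $\mathcal T$ preserves order
and pointwise limits. Put
\[
s_k=\sum_{l\ge k}t_l\le T,\qquad
\underline\mu_t=\sup\{e^{-p_k}/8:s_k\le t\}\quad(t>0),\qquad \underline\mu_0=0 .
\]
Applying $(*)$ on $[s_{k+1},s_k]$ gives $(\mathcal T\underline\mu)_t\ge e^{-p_k}/4$ for $t\ge s_k$.
Thus $\mathcal T\underline\mu\ge\underline\mu$, and the iterates $\mathcal T^n\underline\mu$ increase
to a fixed point $\mu$. It is positive on $(0,T]$ because $s_k\to0$. The mean fields $\mu$, $-\mu$
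and $0$ give three solutions with different laws. \qed

\appendix
\section{A comparison estimate for path dependent SDEs with jumps}\label{app}

We use two results of \cite{MS}, numbered as in the arXiv version. The first is its Theorem 3.2,
specialized to our noise.

\begin{thm}\label{MSthm}
Let $M$ be a noise. Let $f(t,\omega,x)$ and $g(t,\omega,x)$ be predictable, depend only on
$x|_{[-\tau,t)}$, and satisfy \ref{L1}--\ref{L3} for some $K,\tilde K,\ell$. Let $z$ be
$\mathcal F_0$-measurable with $\E\|z\|_0^2<\infty$. Then $\de X=f(X)\de t+g(X)\de M$ has a unique
strong solution with initial path $z$, and its Euler approximations converge to it uniformly in
probability.
\end{thm}

If the data depend measurably on a parameter, then the Euler approximations, and hence the
solution, have jointly measurable versions \cite{SY}.

The second result is Lenglart's inequality \cite[Lemma 2.1]{MS}, which we use in the following
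form. If $Y_t=Y_0+\int_0^t\alpha_s\de s+\mathcal M_t$ is nonnegative, where $\mathcal M$ is a local
martingale starting at $0$, then for $1\le q<2$ and every stopping time $\sigma\le T$,
\begin{equation}\label{leng}
\nn{\sup_{t\le\sigma}Y_t^{1/2}}_q\le c(q)\nn{\Big(Y_0+\int_0^\sigma\alpha_s^+\,\de s\Big)^{1/2}}_q .
\end{equation}
We call $\alpha$ the drift of $Y$. For $k\ge0$, nondecreasing $D\ge0$ and $\eta>0$, Young's
inequality gives
\begin{equation}\label{young}
\Big(\int_0^\sigma kD^2\,\de s\Big)^{1/2}\le\eta D_{\sigma-}+\frac1{4\eta}\int_0^\sigma kD\,\de s .
\end{equation}

Fix a nonincreasing \emph{barrier} $R:[0,T]\to[1,\infty]$. For $x,y\in\mathbb D$ define, with infima
taken over $[0,T]$ and $\inf\emptyset=\infty$,
\begin{align*}
\vartheta(y)&=\inf\{t:\rho_t(y)>R(t)\},&
\zeta(x,y)&=\vartheta(y)\wedge\inf\{t:\|x-y\|_t\ge\rho_t(y)\},\\
\lambda_t(x,y)&=\ell(2\rho_t(y))\one_{\{t<\zeta\}},&
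D_t(x,y)&=\|x-y\|_t+\rho_t(y)\one_{\{t\ge\zeta\}}.
\end{align*}
Then $D$ is nondecreasing, $\|x-y\|_t\le D_t\le\rho_t(x)+2\rho_t(y)$, and
\begin{equation}\label{two}
\rho_t(x)\le2\rho_t(y)\le2R(t)\ \text{ for }t<\zeta,\qquad
\rho_t(x)\vee\rho_t(y)\le D_t\ \text{ for }t\ge\zeta .
\end{equation}

Let $(J,\pi)$ be a measure space of mass at most $1$. It indexes, in a jointly measurable way,
$\mathcal F_0$-measurable positions $r_j$ and adapted c\`adl\`ag \emph{inputs} $U^j,V^j$. Let $r,\tilde r$ be
$\mathcal F_0$-measurable positions. Suppose that $X$ and $Y$ have the same initial path, that
$\nn{\rho_T(X)+\rho_T(Y)}_{7/4}\le C$, and that
\begin{align*}
\de X_t&=\big(f(t,r,X)+\bar\theta_t\big)\de t+g(t,r,X)\,\de M_t+\bar\beta_t\,\de Z_t,\\
\de Y_t&=\big(f(t,\tilde r,Y)+\bar\theta'_t+e^\theta_t\big)\de t+g(t,\tilde r,Y)\,\de M_t
+(\bar\beta'_t+e^\beta_t)\,\de Z_t,
\end{align*}
where $e$ is predictable and
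\[
(\bar\theta_t,\bar\beta_t)=\int\Theta(t,r,r_j,X,U^j)\,\pi(\de j),\qquad
(\bar\theta'_t,\bar\beta'_t)=\int\Theta(t,r,r_j,Y,V^j)\,\pi(\de j).
\]
We write $\zeta,\lambda,D$ for the pair $(X,Y)$ and $\zeta^j,\lambda^j,D^j$ for $(U^j,V^j)$. We assume
that for $t<\zeta$ the left side of \ref{L1}, formed with $(r,X)$ and $(\tilde r,Y)$, is at most
$K_t(\lambda_tD_t^2+\varepsilon)$. If $r=\tilde r$, this holds with $\varepsilon=0$ by \eqref{two}. For a
constant $m\ge1$ put
\[
\cE:=[e]+\sqrt\varepsilon+\Big(\int\rho_T(V^j)\,\pi(\de j)-m\Big)^+ .
\]

\begin{lem}\label{key}
Let $\sigma$ be a stopping time, $a\ge m^2$ a bounded measurable function, and $S\ge0$ a
nondecreasing process such that, for $t<\sigma$,
\begin{equation}\label{aS}
\lambda_t+\int\lambda^j_t\,\pi(\de j)\le a_t,\qquad
\int\Big(1\vee\frac{\lambda^j_t}{a_t}\Big)D^j_t\,\pi(\de j)\le S_t .
\end{equation}
Then for all $t\le T$,
\[
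\nn{D_{t\wedge\sigma}}\le C\Big(\PP(\vartheta(Y)\le t)^{1/11}+\nn{\cE}\Big)+c\,\mathcal I,
\qquad \mathcal I:=\nn{\Big(\int_0^{t\wedge\sigma}Ka\,(D+S)^2\de s\Big)^{1/2}}.
\]
\end{lem}

\begin{proof}
Put $\sigma'=t\wedge\sigma$ and $\rho=\rho(Y)$.

\emph{Step 1: before $\zeta$.} At any time $s<\zeta$ and for every $j$,
\begin{equation}\label{kern}
\begin{split}
|\theta(X,U^j)-\theta(Y,V^j)|&\le5K(\lambda\vee\lambda^j)(D+D^j),\\
|\beta(X,U^j)-\beta(Y,V^j)|&\le5\sqrt{K(\lambda\vee\lambda^j)}\,(D+D^j).
\end{split}
\end{equation}
To see this, use \eqref{two} in three cases. If $s<\zeta^j$, all four paths lie in the ball of radius
$2(\rho\vee\rho(V^j))$, and \ref{L4} applies. If $s\ge\zeta^j$ and $D^j\le\rho$, they lie in the ball of
radius $2\rho$, and \ref{L4} applies again. If $s\ge\zeta^j$ and $D^j>\rho$, then
\[
2+\|X\|_s+\|Y\|_s+\|U^j\|_s+\|V^j\|_s\le3\rho+2D^j\le5D^j,
\]
and we use \ref{L5} and $\lambda\ge1$.

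Integrate \eqref{kern} over $j$. By \eqref{aS} and Jensen's inequality, for $s<\zeta\wedge\sigma$,
\[
|\bar\theta-\bar\theta'|\le5Ka(D+S),\qquad |\bar\beta-\bar\beta'|\le5\sqrt{Ka}\,(D+S).
\]
At these times the drift of $|X-Y|^2$ is therefore at most
\[
61Ka(D+S)^2+\varepsilon K+2\|X-Y\|_s|e^\theta|+2|e^\beta|^2 .
\]
For $P:=\|X-Y\|_{\sigma'\wedge\zeta}$, inequality \eqref{leng} gives
$\nn P\le c\,\mathcal I+C\nn{\cE}+c\nn{(P\cE)^{1/2}}$. Since $\nn P<\infty$, Young's inequality yields
\begin{equation}\label{step1}
\nn P\le c\,\mathcal I+C\nn{\cE}.
\end{equation}
Outside the event $G:=\{\zeta\le\sigma'\}$ we have $D_{\sigma'}=P$.

\emph{Step 2: at $\zeta$.} On $G$, either $\zeta=\vartheta(Y)$, or $\rho_\zeta\le\|X-Y\|_\zeta$ by right
continuity. Hence $D_\zeta\one_G\le2P+\rho_T\one_{\{\vartheta(Y)\le t\}}$. Since
$\frac23-\frac47\ge\frac1{11}$, H\"older's inequality gives
\begin{equation}\label{step2}
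\nn{D_\zeta\one_G}\le2\nn P+C\,\PP(\vartheta(Y)\le t)^{1/11}.
\end{equation}

\emph{Step 3: after $\zeta$.} For $\zeta\le s<\sigma$ we have $1\le\rho(X)\vee\rho(Y)\le D$ and
$\|U^j\|_s\vee\|V^j\|_s\le D^j+\rho_T(V^j)$. By \ref{L5}, $|\bar\theta|$ and $|\bar\theta'|$ are at most
$KH$, and $|\bar\beta|^2$ and $|\bar\beta'|^2$ are at most $KH^2$, where
\[
H:=D+S+m+\cE\le2m(D+S)+\cE .
\]
By \ref{L2} and $a\ge m^2$, the drift of $|X|^2+|Y|^2$ is at most
\[
72Ka(D+S)^2+18K\cE^2+2D|e^\theta|+2|e^\beta|^2 .
\]
Note that $G\in\mathcal F_\zeta$. Apply \eqref{leng} to $\one_G(|X|^2+|Y|^2)$, started at $\zeta$ and
stopped at $\sigma'$, in the shifted filtration, and then insert this pathwise bound on the drift. On
$G$ we have $D_{\sigma'}\le c(D_\zeta+\sup_{\zeta\le s\le\sigma'}(|X_s|+|Y_s|))$. Therefore
\[
\nn{D_{\sigma'}\one_G}\le c\nn{D_\zeta\one_G}+c\,\mathcal I+C\nn{\cE}
+c\nn{(D_{\sigma'}\one_G\,\cE)^{1/2}}.
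\]
Absorb the last term as before, and use \eqref{step1} and \eqref{step2}.
\end{proof}

We now choose the barrier. Let $Q$ be a profile of $Y$, and let $0\le p<p_0$ satisfy
\begin{equation}\label{pp0}
\int_p^{p_0}\frac{\de s}{\ell(2Q(11s))}\ge c_0A .
\end{equation}
Define a continuous nonincreasing function $p(\cdot):[0,T]\to[p,p_0]$ by
\[
\int_p^{p(t)}\frac{\de s}{\ell(2Q(11s))}=c_0\int_t^TK_s\,\de s,
\]
and put $v(t)=e^{-p(t)}$, $R(t)=Q(11p(t))$ and $a_t=2\ell(2R(t))+m^2$.

\begin{lem}\label{osg}
Let $c_1$ be a sufficiently large absolute constant and $c_0=8c_1$. Let $u\ge0$ be bounded and
measurable.
\begin{enumerate}[label=(\roman*)]
\item If $\nn{\cE}\le Ce^{-p_0}$, and if $\nn{D_t}$ and $\nn{\int D^j_t\,\pi(\de j)}$ are at most $u(t)$
for all $t$, then
\begin{equation}\label{rec}
\nn{D_t}\le Cv(t)+\tfrac12u(t)+c_1\int_0^tKau\,\de s .
\end{equation}
\item If $u(t)$ is at most the right side of \eqref{rec} for all $t$, then $u(T)\le C'e^{-p}$, where
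$C'$ does not depend on $p$ and $p_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{two}, $\lambda$ and $\lambda^j$ are at most $\ell(2R)$. So \eqref{aS} holds with
$\sigma=\infty$ and $S=\int D^j\pi(\de j)$. If $\vartheta(Y)\le t<t'\le T$, or if $\vartheta(Y)\le t=t'=T$,
then $\rho_T(Y)>R(t')$. By continuity of $p(\cdot)$ this gives $\PP(\vartheta(Y)\le t)\le v(t)^{11}$. Also
$e^{-p_0}\le v(t)$. Now \eqref{rec} follows from Lemma \ref{key} and \eqref{young} with $\eta=1/(4c)$.

(ii) A change of variables in the definition of $p(\cdot)$ gives
$v(t)=v(0)\exp(c_0\int_0^tK\ell(2R)\de s)$. Hence $\hat v(t):=v(0)\exp(4c_1\int_0^tKa\,\de s)$
satisfies $v\le\hat v\le e^{4c_1m^2A}v$. We have
\[
u\le2Cv+2c_1\int_0^\cdot Kau\,\de s,\qquad
4C\hat v\ge2Cv+2c_1\int_0^\cdot Ka\cdot4C\hat v\,\de s .
\]
Gronwall's lemma gives $u\le4C\hat v$, and $v(T)=e^{-p}$.
\end{proof}

\end{document}
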